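\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Curve-semistable Higgs bundles]{Curve-semistable Higgs bundles on fibred varieties and on surfaces with ample cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study on which smooth complex projective varieties every curve-semistable Higgs bundle has vanishing discriminant. We prove this property, in any dimension, when the rational quotient has numerical Kodaira dimension at most one, and we show that an elliptic or Calabi--Yau fibration with a section has it if and only if its base does. Granting the existence of good minimal models, we prove it whenever the core has dimension at most one, in particular for special varieties. In the opposite direction, the property fails on every surface with ample cotangent bundle and large algebraic fundamental group, and on general complete intersection surfaces of codimension at least two and large equal degrees, which are simply connected.
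\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to delimit the class of varieties on which the semistability of a Higgs bundle along all curves forces its discriminant to vanish.

Let $X$ be a non-singular complex projective variety. The \emph{discriminant} of a vector bundle $E$ of rank $r$ on $X$ is
$$
\Delta(E):=2r\,c_2(E)-(r-1)c_1(E)^2\in H^4(X,\Q).
$$
A vector bundle, or a Higgs bundle, is \emph{curve-semistable} if its pull-back by every morphism from a non-singular projective curve is semistable. For vector bundles this notion is well understood \cite{Na,BH}:

\begin{thm}\label{classical}
A vector bundle on a polarized variety is curve-semistable if and only if it is slope-semistable and its discriminant is zero.
\end{thm}

The ``if'' part extends to Higgs bundles \cite{BH,BG}. The other part is the subject of a conjecture of Bruzzo and Gra\~na Otero, which we regard as a statement about $X$:

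\begin{conj}\label{conjec}
Every curve-semistable Higgs bundle on $X$ has zero discriminant.
\end{conj}

It holds for varieties with nef tangent bundle \cite{BL}, K3 surfaces \cite{BLL} and simply connected Calabi--Yau varieties \cite{BC}. On any variety it holds in rank two \cite{BGH}, and for nilpotent fields in rank three \cite{BG3}. Bruzzo and Peragine \cite{BP} considered non-isotrivial Weierstrass fibrations over a curve with nodal singular fibres, and proved it for bundles with large second Chern number and general spectral curve. Capasso \cite{Cap} extended this to all Higgs bundles on Jacobian elliptic surfaces. Recently Huang \cite{Hu} found a counterexample, on the symmetric square of a very general plane quintic. The problem is therefore to decide for which $X$ the conjecture is true.

We first extend the results on elliptic surfaces to all dimensions. The conjecture holds whenever the rational quotient of $X$ has numerical Kodaira dimension $\kappa_\sigma\le1$ (Theorem \ref{A}). This includes the classes just listed for which it was known. If $X\to B$ is a fibration with a section whose general fibres have $\kappa_\sigma=0$, for instance a Weierstrass fibration over a base of any dimension, then the conjecture holds on $X$ if and only if it holds on $B$ (Theorem \ref{C}).

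Granting the existence of good minimal models, we prove more: a variety carrying a counterexample has a fibration of general type, in the sense of Campana \cite{Ca}, over a base of dimension at least two. So the conjecture holds if the core of $X$ has dimension at most one, and in particular for all special varieties (Theorem \ref{B}). This is unconditional for threefolds; in higher dimension the hypothesis follows from results announced in \cite{OA}, and we use it only where we say so. Huang's surface is of general type, so the bound one is optimal in both Theorems \ref{A} and \ref{B}.

We then show that the failure of the conjecture is a general phenomenon. It fails on every surface such that $K_X$ is ample, $\Omega_X\langle-\varepsilon K_X\rangle$ is nef, and the Seshadri constants of $K_X$ are at least $10^5/\varepsilon^2$ (Theorem \ref{D}). Hence it fails on every surface with ample cotangent bundle and large algebraic fundamental group, such as a compact ball quotient (Corollary \ref{large}). On a general complete intersection surface of type $(e,\dots,e)$ in $\mathbb P^N$, with $e\gg0$, it holds if and only if $N=3$ (Corollary \ref{ci}). In particular there are simply connected counterexamples. We do not obtain a full classification: for example, we do not know whether ampleness of $\Omega_X$ alone implies failure.

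Several ideas come from earlier work. The nefness of Higgs quotients is the tool of \cite{BH,BGH}. Viehweg and Zuo \cite{VZ} used kernels of Higgs fields to produce positive sheaves of pluri-differentials, and Theorem \ref{B} is an analogue of Zuo's theorem for local systems \cite{Zuo}. The counterexamples have square-zero Higgs field, like Huang's. We prove their semistability by differentiating sections with respect to parameters, as in \cite{EKL}, along twisted vector fields in the manner of Voisin and Siu \cite{Vo,Siu}.

Section \ref{fib} concerns differentials on the base of a fibration. In Section \ref{higgs} we attach a nef divisor and a fibration to any counterexample. Section \ref{gen}, which is independent of these two, bounds the instability along curves of generic bundles of large rank. Section \ref{last} contains the applications to Conjecture \ref{conjec}.

\subsection*{Notations and conventions}
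Varieties are complex, projective, irreducible and non-singular, unless they arise as subvarieties or parameter spaces. A \emph{cover} of $X$ is a generically finite surjection from a variety, and a \emph{model} is a birational cover. We often omit pull-backs from the notation. Numerical equivalence is denoted by $\equiv$, tangent sheaves by $\Theta$, and the twist of a bundle $F$ by a $\Q$-divisor $D$ by $F\langle D\rangle$. We refer to \cite{La} for nef bundles and Seshadri constants, and to \cite[V.2.7]{Na} for the properties of $\kappa_\sigma$.

\section{Fibrations}\label{fib}

\subsection{The orbifold base}
A \emph{fibration} is a surjective morphism of varieties $f:X\to Z$ with connected fibres. For a prime divisor $P\subset Z$, let $m_P$ be the least multiplicity in $f^*P$ of a component dominating $P$. Following \cite{Ca}, put $D_f:=\sum(1-1/m_P)P$. Let $\cG_f$ be the saturation of $f^*\Omega_Z$ in $\Omega_X$.

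Let $N$ be a nef $\Q$-divisor which is numerically trivial on the general fibre. After passing to models of $X$ and $Z$ we can assume that:
\begin{itemize}
\item $N\equiv f^*N_Z$ for a nef $\Q$-divisor $N_Z$ (\cite{Le}, \cite[Lemma 3.1]{LP});
\item $D_f$ has simple normal crossing support, and every divisor mapped by $f$ into codimension $\ge2$ is exceptional over the variety we started from (flatten $f$ and resolve, see \cite[\S1]{Ca}).
\end{itemize}
We then call $(f,N)$ \emph{prepared}.

Every nef $N$ has a \emph{nef reduction} \cite{BCE}. This is a fibration on a model of $X$ such that a curve through a very general point is contracted exactly when $N$ has degree zero on it. The dimension of its base is denoted by $n(N)$; it is zero only if $N\equiv0$.

\subsection{Differentials}
Let $\cG\subset\Omega_X$ be a saturated subsheaf. A pseudo-effective $\Q$-divisor $N$ is \emph{dominated by} $\cG$ if there are a line bundle $L$ and a non-zero map $L\to\Omega_X^{\otimes m}$, $m\ge0$, generically with values in $\cG^{\otimes m}$, such that $L-N$ is pseudo-effective. This property is preserved by sums and positive multiples.

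\begin{lemma}\label{descent}
Let $N$ be nef and dominated by $\cG_f$. Then $N$ is numerically trivial on the general fibre. If $(f,N)$ is prepared, there is a rational $\eta>0$ such that, for all rational $t\ge0$,
$$
K_Z+D_f+tN_Z\ \text{pseudo-effective}\ \Longrightarrow\ K_Z+D_f+(t-\eta)N_Z\ \text{pseudo-effective}.
$$
\end{lemma}

\begin{proof}
We may assume that $m>0$ and that $L$ is saturated. On a very general fibre $F$, the bundle $\cG_f$ is trivial and $L-N$ is pseudo-effective. Hence $N|_F\equiv0$, and $L|_F$ is a constant line in $\cG_f^{\otimes m}|_F$. So $L$ is the divisor of $f^*s$, for a rational section $s$ of $\Omega_Z^{\otimes m}$.

Near a general point of $P=\{z_1=0\}$ write $s=\sum s_I\,dz_I$, and let $n_I$ be the number of factors $dz_1$ in $dz_I$. Along a component of $f^*P$ of multiplicity $e$ dominating $P$, the order of $f^*s$ is
$$
e\cdot\min_I\bigl(\operatorname{ord}_Ps_I+n_I(1-1/e)\bigr).
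$$
Put $L_Z:=\sum_P\min_I(\operatorname{ord}_Ps_I+n_I(1-1/m_P))\,P$. The positive part $R$ of $L-f^*L_Z$ is vertical, and for every $P$ it misses a component of $f^*P$ dominating $P$. The divisor $f^*(L_Z-N_Z)+R$ is pseudo-effective. By the negativity lemma for such divisors $R$ (\cite[III.5]{Na}, \cite[Lemma 3.3]{Bi}), $R$ is contained in the negative part of its divisorial Zariski decomposition. Therefore $L_Z-N_Z$ is pseudo-effective.

The rest follows an argument of Campana and P\u aun. Let $A$ be an ample $\Q$-divisor. Add to $D_f$ a general $\Q$-divisor in the class $tN_Z+A$, obtaining a simple normal crossing boundary $D'$ with $K_Z+D'$ pseudo-effective. On a cover adapted to $D'$, the orbifold cotangent bundle is generated by $z_1^{-b}dz_1,dz_2,\dots$ over a general point of a component of coefficient $b$. Thus $s$ embeds $L_Z$ in its $m$-th tensor power. By \cite[Theorem 1.3]{CP}, every quotient of this tensor power has non-negative degree on the pull-back of each movable class of $Z$. By \cite{BDPP}, $mp^{m-1}(K_Z+D')-L_Z$ is then pseudo-effective, where $p=\dim Z$. Letting $A$ tend to zero proves the claim with $\eta=1/(mp^{m-1})$.
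\end{proof}

A \emph{Bogomolov sheaf of degree} $p>0$ is an invertible subsheaf of $\Omega_X^p$ of Kodaira dimension $p$. The dimension of the core of $X$ is the largest such $p$, and it is zero, i.e.\ $X$ is \emph{special}, if there is none \cite{Ca}. Consider the hypothesis
\begin{quote}
$(\mathrm G_n)$ every projective klt pair of dimension $\le n$, with rational boundary and pseudo-effective log canonical divisor, has a good minimal model.
\end{quote}
It is a theorem for $n\le3$ \cite{KMM}. For all $n$ it follows, by \cite{Ha}, from the non-vanishing and abundance theorems announced in \cite{OA}.

\begin{Prop}\label{base}
Assume $(\mathrm G_n)$, with $n=\dim X$. Let $N\not\equiv0$ be nef on a model of $X$, with nef reduction $f$. If $(f,N)$ is prepared and $N$ is dominated by $\cG_f$, then $X$ has a Bogomolov sheaf of degree $p=n(N)$.
\end{Prop}

\begin{proof}
The divisor $N_Z$ is positive on every curve through a very general point of $Z$. Rescaling, we assume that it is Cartier.

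We claim that $K_Z+D_f+3pN_Z$ is pseudo-effective. If not, neither is $K_Z+D_f+A+3pN_Z$ for a small general ample $A$, and a minimal model program for this divisor ends with a Mori fibre space \cite{BCHM}. Each extremal ray contracted is spanned by a curve on which $K_Z+D_f+A$ has degree at least $-2p$. So $N_Z$ is zero on the ray, and stays nef and Cartier at the next step. The fibres of the Mori fibre space then give $N_Z$-trivial curves covering $Z$, a contradiction.

Applying Lemma \ref{descent} repeatedly, we see that $K_Z+D_f$, and then $K_Z+D_f-\eta N_Z$, are pseudo-effective. Take a good minimal model of $(Z,D_f)$. If $K_Z+D_f$ were not big, general complete intersection curves in the fibres of its semiample fibration would give a covering family on $Z$ with $(K_Z+D_f)\cdot C=0$. This would force $N_Z\cdot C=0$. So $K_Z+D_f$ is big.

Finally, $(1-1/m_P)e\le e-1$ for $e\ge m_P$. Hence $f^*(K_Z+D_f)\le\det\cG_f$, up to divisors exceptional over $X$. The saturated subsheaf of $\Omega^p_X$ defined by $\det\cG_f$ therefore has Kodaira dimension $p$.
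\end{proof}

\section{Higgs bundles on fibred varieties}\label{higgs}

\subsection{Numerically flat Higgs bundles}
A Higgs bundle $(E,\phi)$ consists of a vector bundle and a map $\phi:E\to E\otimes\Omega_X$ with $\phi\wedge\phi=0$. It is \emph{H-nflat} if it is curve-semistable and $c_1(E)\equiv0$. If $F$ is an invariant subbundle of such an $E$ with $c_1(F)\equiv0$, then $F$ and $E/F$ are H-nflat. We use the following results of Simpson \cite{S1,S2}.
\begin{itemize}
\item Tensor products and duals of semistable Higgs bundles on a curve are semistable.
\item An H-nflat bundle, being semistable for every polarization $H$, satisfies the inequality $c_2(E)\cdot H^{\dim X-2}\ge0$. If equality holds, its rational Chern classes vanish; we then call it \emph{flat}.
\item Flat Higgs bundles form a category equivalent to that of local systems, compatibly with pull-backs.
\end{itemize}
Since $\Delta(E)=c_2(\mathit{End}\,E)$, Conjecture \ref{conjec} holds on $X$ if and only if every H-nflat bundle on $X$ is flat.

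\subsection{Scalar filtrations}
A Higgs field is \emph{scalar} if it is the identity tensored with a $1$-form. A filtration $0=F_0\subset\dots\subset F_l=E$ by invariant subbundles is \emph{scalar} if the field induced on each $F_i/F_{i-1}$ is scalar. Its \emph{class} is $-\sum c_1(F_i)$.

\begin{lemma}\label{scalar}
Let $E$ be H-nflat of rank $r$ on $Y$.
\begin{enumerate}
\item[(i)] If $F\subset E$ is an invariant subsheaf, $-c_1(F)$ is pseudo-effective. It is nef if $F$ is a subbundle.
\item[(ii)] If $N$ is the class of a scalar filtration and $H$ is nef, then
$$
c_2(E)\cdot H^{\dim Y-2}\le\tbinom{r+1}2N^2\cdot H^{\dim Y-2}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For subbundles, (i) follows from the definition. In general the saturation of $F$ becomes a subbundle on a model of $Y$, and we push forward.

Let $Q$ be a quotient of the pull-back of $F_i/F_{i-1}$ to a curve. The kernel of $F_i\to Q$ is invariant, so $\deg Q\ge\deg F_i\ge-\deg N$. Hence $E\langle N\rangle$ is an extension of nef bundles, and is nef. Now (ii) is the Fulton--Lazarsfeld inequality $c_1^2-c_2\ge0$ for this bundle.
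\end{proof}

\begin{lemma}\label{dominate}
Let $p:Y\to X$ be a cover and $\cG\subset\Omega_X$ a saturated subsheaf. Let $(E,\phi)$ be H-nflat on $Y$, with $\phi$ taking values in $p^*\Omega_X$, and generically in $p^*\cG$. After replacing $Y$ by a cover, $E$ has a scalar filtration of class $N$ such that $p_*N$ is dominated by $\cG$. The pull-back of the same filtration works for every model of $X$.
\end{lemma}

\begin{proof}
On a cover, the joint eigenvalues $\lambda_1,\lambda_2,\dots$ of $\phi$ are rational sections of $p^*\cG$. They are regular as sections of $p^*\Omega_X$, because their components are integral over $\cO_Y$. Let $r=\rk E$ and
$$
K_{i,k}:=\ker\bigl((\phi-\lambda_i)^k:E\to E\otimes p^*\Omega_X^{\otimes k}\bigr).
$$
The saturations of the sheaves $K_{1,r}\oplus\dots\oplus K_{i-1,r}\oplus K_{i,k}$ become, on a model of $Y$, a scalar filtration. It depends only on $\phi$ at the generic point, and its class is at most a sum of classes $-c_1(K_{i,k})$. So it suffices to dominate $p_*D$, where $D=\det(E/K_{i,k})$. We may assume that $E/K_{i,k}$ is locally free, of rank $\rho>0$.

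Since $(\phi-\lambda_i)^k$ commutes with $\phi$, its $\rho$-th exterior power gives a non-zero map
$$
D\otimes p^*\Theta_X^{\otimes k\rho}\to E^{\otimes\rho}
$$
with invariant image $I$, say of rank $\rho'$. Taking determinants, we embed $L:=\rho'D-c_1(I)$ in a tensor power of $p^*\Omega_X$, generically in that of $p^*\cG$. By Lemma \ref{scalar}(i), $L-D$ is pseudo-effective. The norm of the embedding, that is, the symmetrized product of its conjugates, embeds the line bundle of the divisor $p_*L$ in a tensor power of $\Omega_X$, generically in that of $\cG$.
\end{proof}

\subsection{The fibration attached to a Higgs bundle}

\begin{Prop}\label{structure}
Let $E$ be an H-nflat bundle on $X$ which is not flat. On some model of $X$ there is a nef $\Q$-divisor $N$, with $N^2\not\equiv0$, which is dominated by $\cG_f$ on every higher model on which its nef reduction $f$ is a morphism.
\end{Prop}

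\begin{proof}
Let $N_Y$ be the class of a scalar filtration of $E$ on a cover $Y$; one exists by Lemma \ref{dominate}. We can assume that the cover is generically Galois and that its group acts on $Y$. The sum of the conjugates of $N_Y$ then descends to a nef $\Q$-divisor $N$ on a model of $X$. Call such divisors \emph{admissible}. Modifying $Y$ so that it maps to that model by $p$, we see that $p^*N-N_Y$ is nef and that $p_*N_Y$ is a positive multiple of $N$. By Lemma \ref{scalar}(ii), $N^2\not\equiv0$.

Choose an admissible $N$ with $n(N)$ minimal, and a prepared model $f:X\to Z$ of its nef reduction. Let $g:Y\to Z'$ be a non-singular model of the Stein factorization of $f\circ p$. We claim:
\begin{quote}
$(*)$ after replacing $Y$ by a cover, $E$ has a filtration by invariant subbundles with $c_1\equiv0$, whose graded pieces have scalar Higgs field on the general fibre of $g$.
\end{quote}
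This is trivial if $g$ is birational, so assume that it is not. Let $C\subset Z'$ be a general complete intersection curve and $Y_C:=g^{-1}(C)$. On $Y_C$ we have $N^2\equiv0$, so $E$ is flat there by Lemma \ref{scalar}(ii). On a general fibre $F$, the terms of the given scalar filtration have $c_1\equiv0$. Hence every stable Jordan--H\"older factor of $E|_F$ has scalar Higgs field.

On the geometric generic fibre, choose a stable Higgs subbundle of $E$ of degree zero, and let $G$ be the sum of all Higgs subbundles isomorphic to it. After a base change and a modification, $G$ is a subbundle of $E$ on $Y$. On a general fibre it is an isotypic component of the socle of $E|_F$.

The image $\Gamma$ of $\pi_1(F)$ in $\pi_1(Y_C)$ is normal. So $\pi_1(Y_C)$ permutes the isotypic components of the $\Gamma$-socle of the local system corresponding to $E|_{Y_C}$. On a finite \'etale cover of $Y_C$, to which the fibres lift, these components define flat Higgs subbundles. On each general fibre $G$ agrees with one of them. It thus agrees with a fixed one on infinitely many fibres, and hence everywhere. So $G|_{Y_C}$ is invariant and has $c_1\equiv0$.

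The tangent spaces of the varieties $Y_C$ through a general point span that of $Y$, so $G$ is invariant. The nef divisor $-c_1(G)$ is trivial on the $Y_C$, which join any two general points, so $c_1(G)\equiv0$. The quotient $E/G$ is again H-nflat, and flat on the $Y_C$. Repeating the argument with it proves $(*)$.

On each graded piece in $(*)$, the traceless part of the Higgs field vanishes along the fibres, so it generically takes values in $p^*\cG_f$. Apply Lemma \ref{dominate} to these traceless fields. This refines $(*)$ to a scalar filtration of $E$, whose admissible divisor $N'$ is dominated by $\cG_f$ on all sufficiently high models. By Lemma \ref{descent}, $N'$ is numerically trivial on the general fibre of $f$. By minimality $n(N')=\dim Z$, so $f$ is the nef reduction of $N'$. Thus $N'$ is the required divisor.
\end{proof}

\section{Vector bundles of large rank on surfaces}\label{gen}

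In this section $X$ is a surface with ample canonical bundle $K$. We fix a rational $d>0$ such that the Seshadri constant of $H:=K/d$ exceeds $2$ at every point. For a curve mapping to $X$, we denote by $h$ the degree of $H$ on it.

\subsection{Generic presentations}
For a globally generated bundle $F$, let $M(F)$ be the kernel of $H^0(F)\otimes\cO_X\to F$.

\begin{lemma}\label{syzygy}
For every bundle $F$ and $m\gg0$, the bundle $M(F\otimes K^m)\langle H\rangle$ is nef.
\end{lemma}

\begin{proof}
Write $F$ as a quotient of a sum of powers of $K$. For $m\gg0$ the induced map of the bundles $M$ is surjective, so we may take $F=\cO_X$. Blow up the diagonal of $X\times X$, with exceptional divisor $\Xi$ and projections $p_1,p_2$. Put $D=(m-1)p_2^*K-2\Xi$. Then $M(K^m)=p_{1*}(\omega_{p_1}(D))$. By the assumption on $H$, the divisor $D+p_1^*H$ is $p_2$-ample, hence ample for $m\gg0$. Change base to any curve on which $H$ has integral degree, and apply Mourougane's theorem \cite{Mo}: under a smooth projective morphism, the direct image of the relative canonical bundle twisted by an ample line bundle is ample or zero.
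\end{proof}

Let $V$ be $\cO_X$ or $\Omega_X$, let $w\ge4$ be an integer, and let $\lambda\in\Q$. Fix $m_1\gg0$, a surjection $(K^{-m_1})^{\oplus4}\to V$, and then $m_2\gg m_1$. For a sufficiently divisible integer $a$, define $r_2$ by $r_2(m_2-m_1)=wa(m_1+\lambda/d)$, and put $r_1=wa+r_2$. Let $\mathcal S$ be the space of complexes
\begin{equation}\label{complex}
(K^{-m_2})^{\oplus r_2}\xrightarrow{\alpha}(K^{-m_1})^{\oplus r_1}\xrightarrow{\beta}V^{\oplus a}
\end{equation}
such that $\alpha$ is injective and $\beta$ surjective at every point, and $\ker\beta\otimes K^{m_2}$ is globally generated with $H^1=0$. It is open in a vector bundle over an open subset of the space of maps $\beta$, so it is smooth and irreducible. It is non-empty: take for $\beta$ the sum of $a$ copies of the fixed surjection, extended by zero. A general $\alpha$ is then everywhere injective, as $\rk\ker\beta\ge r_2+2$. Note that $m_1,m_2$ do not depend on $a$.

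A point $\sigma\in\mathcal S$ gives a bundle $W=\operatorname{coker}\alpha$ and a surjection $\psi:W\to V^{\oplus a}$, with
\begin{equation}\label{chern}
\rk W=wa,\quad c_1(W)=wa\lambda H,\quad 2\ch_2(W)=wa\bigl(m_1^2-(m_1+m_2)(m_1+\tfrac\lambda d)\bigr)K^2<0.
\end{equation}

Let $\mathcal P\to X$ be the bundle of complexes of vector spaces of the form \eqref{complex}, with $\alpha$ injective and $\beta$ surjective. The group $\mathbf G=\mathrm{GL}(r_1)\times\mathrm{GL}(a)$ acts on its fibres. The first factor is already transitive, and its stabilizers induce all automorphisms of $W$ preserving $\psi$.

The evaluation $X\times\mathcal S\to\mathcal P$ is smooth. Indeed, both tangent spaces relative to $X$ are extensions of the variations of $\beta$ by those of $\alpha$ inside $\ker\beta$, and evaluation is surjective on each part. So its relative tangent bundle $\mathcal M$ is, along $X\times\{\sigma\}$, an extension of copies of $M(V\otimes K^{m_1})$ by copies of $M(\ker\beta\otimes K^{m_2})$. Lemma \ref{syzygy} applies to the special $\beta$ above, and nefness passes to very general members of a family. Hence
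\begin{equation}\label{slant}
\mathcal M\langle H\rangle\ \text{is nef on}\ X\times\{\sigma\}\ \text{for very general}\ \sigma.
\end{equation}

\subsection{Bundles of Schubert varieties}
Let $Y$ be either $X$ or a curve with a non-constant map to $X$. We consider fibre bundles $Z\to Y$ of two kinds, each with an integer $\delta$.
\begin{enumerate}
\item[(a)] $Z$ parametrizes the lines, or the hyperplanes, in $W':=\psi^{-1}(V'^{\oplus a})$. Here $V'$ is $0$ or $V$ or, if $Y$ is a curve, any fixed subbundle of $V|_Y$. We put $\delta=1$.
\item[(b)] $V=\cO_X$, and $Z$ parametrizes the subspaces $A'\subset W$ of dimension $j$ with $\dim\psi(A')\le\rho$. Here $0<j<wa$ and $\rho\le\min(j,a)$. We put $W'=\ker\psi$ and $\delta=\min(j,wa-j)$.
\end{enumerate}
Call a point of $Z$ \emph{regular} if $\dim\psi(A')=\rho$ in case (b), and always in case (a). Let $\xi$ be minus the first Chern class of the tautological subbundle.

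In its fibre, a regular point has a neighbourhood isomorphic to an affine space, on which the sections of $q\xi$ are polynomials of degree at most $\delta q$. This is clear in case (a). In case (b), choose a complement $K_1\oplus Q_1$ of $A'$ with $\ker\psi=(A'\cap\ker\psi)\oplus K_1$. In the chart $\operatorname{Hom}(A',K_1\oplus Q_1)$, the fibre is the linear subspace on which the block $A'\cap\ker\psi\to Q_1$ vanishes, and the Pl\"ucker coordinates are minors of size at most $\delta$.

Let $\mathcal E_q$ be the direct image of $\cO_Z(q\xi)$, and put
$$
\mu:=\lim_{q\to\infty}\frac{c_1(\mathcal E_q)}{q\rk\mathcal E_q},\qquad L:=\xi-\mu.
$$
In case (a), $L$ is the tautological class of $W'$ or of its dual, twisted to slope zero.

\begin{lemma}\label{slope}
In case (b), $\mu=-\lambda\Bigl(j+\dfrac{(j-\rho)(a-\rho)}{(w-1)a}\Bigr)H$.
\end{lemma}

\begin{proof}
Put $v=j-\rho$, $u=a-\rho$ and $e=(w-1)a$. The class $\mu$ is a multiple of $H$, so we may work over a curve. There $\deg\mu=\xi^{D+1}/((D+1)\deg Z_y)$, where $D$ is the dimension of a fibre $Z_y$. Twist $W$ and $\cO^{\oplus a}$ by $-\lambda H$; this accounts for the term $-\lambda j$. Now $W$ has degree zero, so Schubert classes multiply as on a trivial Grassmann bundle, and the target of $\psi$ has degree $-\lambda ah$. If $uv=0$ we are done. Otherwise the Thom--Porteous formula gives
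$$
[Z]=\sigma_{(u^v)}-\lambda ah\,[\mathrm{pt}]\cdot\sigma_{(u^{v-1},u-1)}.
$$
The degree of $\sigma_{(u^v)}$ is the number of standard tableaux with $\rho$ rows of length $wa-j$ and $v$ rows of length $e-v$. For the second class one adds a box to row $\rho+1$. This increases by one the hook lengths $v,\dots,e-1$ in its row and $u,\dots,a-1$ in its column. By the hook length formula the ratio of the two degrees is $(D+1)\frac ve\cdot\frac ua$, as required.
\end{proof}

\subsection{Differentiation}
The same conditions define a $\mathbf G$-equivariant bundle $\mathcal Q$ over $\mathcal P\times_XY$. Its pull-back $\mathcal Z$ to $Y\times\mathcal S$ is the family of the varieties $Z=Z_\sigma$.

A curve $\gamma:C\to Z$ is \emph{regular} if it is non-constant in $Y$ and its general point is regular. Let $T_\gamma$ be $\gamma^*\Theta_{\mathcal Q/Y}$ modulo torsion, and put
$$
b(\gamma):=\max\{h,-\mu_{\min}(T_\gamma)\}.
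$$
We say that $\gamma$ is \emph{open} if its general point has an open $\mathbf G$-orbit in its fibre of $\mathcal Q\to Y$. In that case $T_\gamma$ is generically generated by global sections, so $b(\gamma)=h$.

Fix a non-singular very ample curve $C_0\subset X$.

\begin{Prop}\label{estimate}
Let $a$ be large, independently of $j$ and $\rho$. Given $Y$ and a type of $Z$, the following hold for very general $\sigma$.
\begin{enumerate}
\item[(i)] If $Y$ is a curve, $L\cdot\gamma\ge-\delta b(\gamma)$ for every regular $\gamma$.
\item[(ii)] Let $Y=X$, and suppose that $L+\delta H$ is nef over $C_0$ for very general $\sigma$. Then $(L+2\delta H)\cdot\gamma\ge-\delta b(\gamma)$ for every regular $\gamma$ whose image in $X$ has non-negative self-intersection.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{Existence of sections.} If $Y$ is a curve, a multiple of $L+xH$ has a section for each rational $x>0$, by Riemann--Roch on $Y$. We show that in (ii) the same holds for $x=2\delta$. Let $\mathcal F_q$ be the direct image of $q(L+2\delta H)$, for $q$ large and divisible. Since $L$ is relatively ample, $L+2\delta H$ is ample over $C_0$. So $H^1(C_0,\mathcal F_q(lC_0))=0$ for $l=0$, and hence for all $l\ge0$. Thus $H^2(X,\mathcal F_q)$ injects into every $H^2(X,\mathcal F_q(lC_0))$, and vanishes. It remains to show that $\chi(\mathcal F_q)>0$.

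Let $e=\rk W'\ge a$. The bundle $\mathcal F_q$ is filtered by Schur powers $S^\nu(W'^\vee)$ twisted by multiples of $H$. For such a piece, of slope $\mu_\nu$, the usual Casimir formula reads
$$
\frac{2\ch_2}{\rk}=\mu_\nu^2-\frac{\Delta(W')}{e(e^2-1)}\Bigl(\sum_l(\nu_l-\bar\nu)^2+\sum_{l<l'}(\nu_l-\nu_{l'})\Bigr),
$$
where $\bar\nu$ is the mean of the $\nu_l$. The weights come from the $q$-th tensor power of the Pl\"ucker representation. So $0\le\nu_l\le q$, and one of $\sum\nu_l$ and $\sum(q-\nu_l)$ is at most $\delta q$. Hence $\sum(\nu_l-\bar\nu)^2\le\delta q^2$. The $\mu_\nu$ are multiples of $H$ with weighted mean $(2\delta q+o(q))H$. By convexity and Riemann--Roch,
$$
\frac{2\chi(\mathcal F_q)}{\rk\mathcal F_q}\ge\Bigl(4\delta^2H^2-\delta\frac{|\Delta(W')|}{e(e^2-1)}\Bigr)q^2+o(q^2).
$$
By \eqref{chern}, $\Delta(W')=O(a^2)$. So the bracket is positive for large $a$.

\emph{Differentiation of sections.} Take $x$ as above. By semicontinuity, some $q(L+xH)$ has a non-zero section on $\mathcal Z$ over a dense open subset of $\mathcal S$. View it as a section of a vector bundle on $Y\times\mathcal S$, and divide it by its divisorial zero locus $D$. We get a section $\omega$ of $\mathcal L=q(L+xH)-D$ which, for general $\sigma$, vanishes identically on only finitely many fibres of $Z_\sigma\to Y$. For the curves $\gamma$ in the statement we have $D\cdot\gamma\ge0$.

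Let $k$ be the vanishing order of $\omega$ at a general point of $\gamma$, along the fibre of $\mathcal Z\to Y$. Restricting to the fibre of $Z_\sigma\to Y$ shows that $k\le\delta q$. Let $T$ be $\gamma^*\Theta_{\mathcal Z/Y}$ modulo torsion. The derivatives of $\omega$ of order less than $k$ along relative vector fields vanish on $\gamma$. Therefore those of order $k$ define a non-zero map $\operatorname{Sym}^kT\to\gamma^*\mathcal L$. As $\mathcal Z\to\mathcal Q$ is smooth, $T$ is an extension of $T_\gamma$ by $\gamma^*\mathcal M$, and \eqref{slant} gives $\mu_{\min}(T)\ge-b(\gamma)$. Thus
$$
q(L+xH)\cdot\gamma\ge\mathcal L\cdot\gamma\ge k\,\mu_{\min}(T)\ge-\delta q\,b(\gamma).
$$
This proves (ii), and (i) follows by letting $x$ tend to $0$.
\end{proof}

\subsection{Two bundles}
For a non-constant $f:C\to X$, let $\zeta$ be the degree of the image of $f^*\Omega_X\to\Omega_C$. The normal sheaf of $f$ modulo torsion has degree $\zeta-dh$. Call the curve $f(C)$ \emph{rigid} if $\zeta<dh$. Curves of negative self-intersection are rigid, by adjunction. The general member of a positive-dimensional family of integral curves is not rigid, since its normal sheaf modulo torsion has a non-zero section. So there are only countably many rigid curves. We can therefore apply Proposition \ref{estimate}(i) simultaneously to $C_0$ and to the normalizations of all rigid curves.

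\begin{Prop}\label{bundleA}
Let $\psi:A\to\cO_X^{\oplus a}$ be the bundle obtained for $V=\cO_X$, $w=20$ and $\lambda=-\ell<0$, with $a$ large and $\sigma$ very general. Let $f:C\to X$ be non-constant, and let $A'\subset f^*A$ be a subbundle of rank $j$ with $\rk\psi(A')=\rho$. Then
$$
\deg A'\le\Bigl(-\ell j-\frac{\ell(j-\rho)(a-\rho)}{19a}+3\min(j,20a-j)\Bigr)h.
$$
\end{Prop}

\begin{proof}
We may assume $0<j<20a$. In case (b) every regular curve is open. A non-regular curve, not contracted in $Y$, is regular for a smaller $\rho$, and for that value $\mu$ is larger by Lemma \ref{slope}. So Proposition \ref{estimate}(i) shows that $L+\delta H$ is nef over $C_0$ and over the rigid curves. By part (ii), $(L+3\delta H)\cdot\gamma\ge0$ for all regular $\gamma$. This is the stated inequality.
\end{proof}

\begin{Prop}\label{bundleU}
Suppose that $\Omega_X\langle-cH\rangle$ is nef, and let $s>0$ be rational with $c\ge4s+3$. Let $\psi:U\to\Omega_X^{\oplus a}$ be the bundle obtained for $V=\Omega_X$, $w=4$ and $\lambda=s$, with $a$ large and $\sigma$ very general. For every non-constant $f:C\to X$:
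\begin{enumerate}
\item[(i)] $(s-3)h\le\mu_{\min}(f^*U)\le\mu_{\max}(f^*U)\le(s+3)h$;
\item[(ii)] if $U'\subset f^*U$ has image of rank $t'$ in $\Omega_C^{\oplus a}$, then $\deg U'\le2t'dh$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Consider the hyperplanes in $U$. A regular curve is open unless the corresponding quotient of $U$ factors through $\Omega_X^{\oplus a}$, and then the quotient has degree at least $ch\ge sh$. The two parts of Proposition \ref{estimate}, applied as in the previous proof, show that $U\langle(3-s)H\rangle$ is nef.

Next consider the lines in $U$. Let $x$ be the least real number such that $L+xH$ is nef over $Y$, so that $\mu_{\max}(U)\le(s+x)h$ on curves mapping to $Y$. Forgetting $\beta$ fibres $\mathcal Q$ over a bundle of homogeneous spaces, with relative tangent bundle $\mathit{Hom}(U,\Omega_X^{\oplus a})$. Hence $b(\gamma)\le\max(1,x+s-c)h$ for every regular $\gamma$. Over $C_0$ and the rigid curves we get $x\le\max(1,x+s-c)$, so $x\le1$. Over $X$ we then get $x\le2+\max(1,x+s-c)$. As $c-s>2$, this gives $x\le3$.

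(ii) For the lines in $\ker\psi$ all regular curves are open. This bundle has slope $(2s-d/2)H$, and $d\ge2c$. So on every curve
\begin{equation}\label{kernel}
\mu_{\max}(\ker\psi)\le(2s-c+3)h\le0.
\end{equation}

Suppose that $f(C)$ is rigid, with normalization $Y$. Take $V'=\ker(\Omega_X|_Y\to\Omega_Y)$. The pull-back of $W'$ to $C$ has slope $(4sh-\zeta)/3\le-h$, since $\zeta\ge ch$. A line subbundle of $W'$ on a cover of $Y$ either lies in $\ker\psi$ or defines an open curve. By \eqref{kernel} and Proposition \ref{estimate}(i), it has non-positive degree in both cases. So $W'^\vee$ is nef, and $\deg U'\le t'\zeta\le t'dh$.

Otherwise $\zeta\ge dh$. Let $J=\psi(U')\subset f^*\Omega_X^{\oplus a}$ have rank $t''$. By \eqref{kernel}, $\deg U'\le\deg J$. The bundle $f^*\Omega_X$ is nef, and is an extension of a line bundle of degree $\zeta$ by one of degree $dh-\zeta$. Hence
$$
\deg J\le t''dh\qquad\text{and}\qquad\deg J\le t'\zeta+(t''-t')(dh-\zeta).
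$$
The first inequality gives the claim if $t''\le2t'$, and the second if $t''>2t'$.
\end{proof}

\section{Study of the conjecture}\label{last}

\subsection{Varieties on which the conjecture holds}
The \emph{rational quotient} of $X$ is the base of its maximal rationally connected fibration. It is birational to $X$ when $X$ is not uniruled.

\begin{thm}\label{A}
If the rational quotient $Z$ of $X$ satisfies $\kappa_\sigma(K_Z)\le1$, then Conjecture \ref{conjec} holds on $X$.
\end{thm}

\begin{proof}
Suppose not, and take $N$ as in Proposition \ref{structure}. On a sufficiently high model, let $f:X\to Z$ be the maximal rationally connected fibration, and let $L\subset\Omega_X^{\otimes m}$ dominate $N$. On a general very free rational curve in a fibre, $\cG_f$ is trivial, $\Omega_X/\cG_f$ is negative, and $\deg L\ge0$. So $L$ lies generically in $\cG_f^{\otimes m}$.

By Lemma \ref{descent} we may take $(f,N)$ prepared. By \cite{GHS}, $f$ has sections over general curves, so $D_f=0$. Moreover $Z$ is not uniruled, so $K_Z$ is pseudo-effective \cite{BDPP}. Lemma \ref{descent} now shows that $K_Z-\eta N_Z$ is pseudo-effective. Since $N_Z$ is nef with $N_Z^2\not\equiv0$, we get $\kappa_\sigma(K_Z)\ge\kappa_\sigma(N_Z)\ge2$, a contradiction.
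\end{proof}

\begin{thm}\label{B}
Let $X$ have dimension $n$, and assume $(\mathrm G_n)$, which is known for $n\le3$. If the core of $X$ has dimension at most one, in particular if $X$ is special, then Conjecture \ref{conjec} holds on $X$.
\end{thm}

\begin{proof}
If the conjecture fails, take $N$ as in Proposition \ref{structure} and a prepared model of its nef reduction. Since $N^2\not\equiv0$, we have $n(N)\ge2$. By Proposition \ref{base}, $X$ has a Bogomolov sheaf of degree at least two.
\end{proof}

\begin{thm}\label{C}
Let $f:X\to B$ be a fibration with a section, whose general fibres have $\kappa_\sigma=0$. Then Conjecture \ref{conjec} holds on $X$ if and only if it holds on $B$.
\end{thm}

\begin{proof}
A counterexample on $B$ pulls back to one on $X$. Conversely, assume the conjecture on $B$, let $E$ be H-nflat on $X$, and put $c=c_2(E)$. By the Bogomolov inequality, $c$ is non-negative on every surface mapping to $X$.

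Let $B^\circ\subset B$ be a dense open set over which the fibres are non-singular with $\kappa_\sigma=0$. Let $C\to B$ be a curve of positive genus meeting $B^\circ$. A resolution of the main component of $X\times_BC$ is not uniruled, and has $\kappa_\sigma\le1$ by easy addition. By Theorem \ref{A}, $c$ vanishes on it. This settles the case $\dim B\le1$. In general it shows that $c$ vanishes on every surface whose image in $B$ is a curve meeting $B^\circ$.

Let $\dim B\ge2$, let $S\subset X$ be a general complete intersection surface, and put $T=f(S)$. Let $S_0$ be the image of $T$ under the section, so that $c\cdot S_0=0$. We must show that $c\cdot S=0$. The two surfaces define closed points of the fibre over the generic point of $T$. Choose a smooth, geometrically connected curve through both. It spreads out to a threefold $W$, mapping to $X$ and fibred over a resolution of $T$, in which $S$ and $S_0$ are divisors.

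The class $c$ is non-negative on effective divisors of $W$, and zero on the preimage of a general very ample curve of the base. So it is zero on all vertical divisors. Let $D$ have degree zero on the generic fibre. For rational $\epsilon>0$, Riemann--Roch on that fibre makes a multiple of $\pm D+\epsilon S_0$ effective modulo vertical and principal divisors. Hence $c\cdot D=0$. Taking $D=S-\deg(S/T)S_0$ gives $c\cdot S=0$.
\end{proof}

\subsection{Surfaces on which the conjecture fails}

\begin{thm}\label{D}
Let $X$ be a surface with $K_X$ ample, and let $\varepsilon>0$ be a rational number such that $\Omega_X\langle-\varepsilon K_X\rangle$ is nef. Suppose that the Seshadri constant of $K_X$ is at least $10^5/\varepsilon^2$ at every point. Then $X$ carries a curve-semistable Higgs bundle with positive discriminant.
\end{thm}

\begin{proof}
Put
$$
d=45000/\varepsilon^2,\qquad\ell=9000/\varepsilon,\qquad s=\ell+24,\qquad c=\varepsilon d=5\ell .
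$$
Then $H=K_X/d$ satisfies the assumption of Section \ref{gen}. Also $\ell^2=1800d$. Since $\varepsilon\le1/2$, we have $\ell\ge18000$ and $c\ge4s+3$.

Take $A$ and $U$ as in Propositions \ref{bundleA} and \ref{bundleU}, with the same $a$. Let $E=A\oplus U^\vee$. Let $\phi$ be zero on $U^\vee$, and equal on $A$ to the composition
$$
A\to\cO_X^{\oplus a}\to U^\vee\otimes\Omega_X ,
$$
whose second arrow is the transpose of $U\to\Omega_X^{\oplus a}$. Clearly $\phi\wedge\phi=0$. By \eqref{chern}, $\Delta(E)=c_1(E)^2-2\rk E\cdot\ch_2(E)>0$. The slope of $E$ is $-(\ell+4)H$.

Suppose that $f^*(E,\phi)$ is unstable for some $f:C\to X$, necessarily non-constant. Project a destabilizing subsheaf to $f^*A$, intersect it with $f^*U^\vee$, and saturate. This gives a destabilizing invariant subbundle $A'\oplus B'$. Let $U'\subset f^*U$ be the annihilator of $B'$, and put
$$
j=\rk A',\quad i=20a-j,\quad\rho=\rk\psi(A'),\quad t=\rk U',\quad g=\frac{\ell(j-\rho)(a-\rho)}{19a}.
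$$
Let $t'$ be the rank of $U'\to\Omega_C^{\oplus a}$. By invariance, the image of this map is orthogonal to $\psi(A')$, so $t'\le a-\rho$. Since $f^*U\to\Omega_C^{\oplus a}$ is generically surjective, we also have $\rk B'\ge\rho$.

Write $e(F)=\deg F/h+(\ell+4)\rk F$, so that $e(A')+e(B')>0$. Propositions \ref{bundleA} and \ref{bundleU}(i) give
$$
e(A')\le4j+3\min(i,j)-g,\qquad e(B')\le-17\rk B'.
$$
Moreover $e(B')=-80a+y$, where $y:=\deg U'/h-(\ell+4)t\le23t$. Using in turn these two expressions for $e(B')$, we find
\begin{equation}\label{two}
g+17\rho<7j\qquad\text{and}\qquad g+i<y\le23t .
\end{equation}
The first inequality gives $\rho<j/2$. The second gives $y>0$, so $\deg U'>\ell th$. Proposition \ref{bundleU}(ii) then yields $a-\rho\ge t'>\ell t/(2d)$.

If $j\le a$, then $j-\rho>j/2$ and $a-\rho>a/2$, so $g>\ell j/76>7j$. If $j>a$, then $j-\rho>a/2$, so $g>\ell^2t/(76d)\ge23t$. Both contradict \eqref{two}.
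\end{proof}

\begin{corollary}\label{large}
Conjecture \ref{conjec} fails on every surface with ample cotangent bundle and large algebraic fundamental group. In particular it fails on every compact quotient of the two-ball by a torsion-free lattice, and on every surface with ample cotangent bundle contained in an abelian variety.
\end{corollary}

\begin{proof}
Choose $\varepsilon$ with $\Omega_X\langle-\varepsilon K_X\rangle$ nef; this persists on \'etale covers. By \cite{DD}, there are finite \'etale covers $p:X'\to X$ on which all Seshadri constants of $K_{X'}=p^*K_X$ exceed any given bound. Theorem \ref{D} gives an H-nflat bundle $E'$ on such a cover with $c_2(E')>0$. On a Galois closure, $p_*E'$ becomes a direct sum of pull-backs of $E'$. So $p_*E'$ is H-nflat and not flat.
\end{proof}

\begin{corollary}\label{ci}
Let $N\ge3$, and let $X\subset\mathbb P^N$ be a general complete intersection surface of type $(e,\dots,e)$, with $e$ sufficiently large in terms of $N$. Then Conjecture \ref{conjec} holds on $X$ if and only if $N=3$.
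\end{corollary}

\begin{proof}
Let $N\ge4$. By Brotbek's theorem \cite[\S\S4.3, 4.5]{Br}, $\Omega_X(-k)$ is ample once $e$ exceeds a bound which is linear in $k$. Since $K_X=\cO_X((N-2)e-N-1)$, the bundle $\Omega_X\langle-\varepsilon K_X\rangle$ is nef for large $e$, with $\varepsilon>0$ independent of $e$. The Seshadri constants of $K_X$ are at least $(N-2)e-N-1$, so Theorem \ref{D} applies.

Let $N=3$, and let $(E,\phi)$ be H-nflat. On the variety of tangent directions of $X$, with tautological class $\xi$, contraction gives a map $E\to E(\xi)$ commuting with $\phi$. Write its kernel as $F$ and its image as $I(\xi)$. Then $F$ and $I$ are invariant, and $(\rk I)\,\xi\equiv-c_1(F)-c_1(I)$. If $\phi\ne0$, Lemma \ref{scalar}(i) shows that $\xi$ is pseudo-effective, so $\xi+\frac12c_1(\cO_X(1))$ is big. This is impossible, since $H^0(X,\operatorname{Sym}^m\Omega_X\otimes\cO_X(k))=0$ for $0\le k<m$ \cite{Sch}. Hence $\phi=0$, and Theorem \ref{classical} applies.
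\end{proof}

\end{document}
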